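\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ou}{\overline u}
\newcommand{\ow}{\overline w}
\newcommand{\oh}{\overline h}
\newcommand{\oP}{\overline\Psi}
\newcommand{\oY}{\overline Y}
\newcommand{\out}{\theta^{\rm out}}

\begin{document}
\title[Prescribed regularity for SQG]{Prescribed loss and recovery of Sobolev regularity for the SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

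\begin{abstract}
Given $T>0$ and any continuous $\sigma\colon[0,T]\to(1,2)$, we construct a small, compactly supported classical solution $\theta$ of the SQG equation such that $\theta(\cdot,t)\in H^\beta$ exactly when $\beta\le\sigma(t)$. No other weak solution with the same data satisfies the $L^2$ energy inequality. More generally, a subset of $[0,T]\times(1,2)$ has the form $\{(t,\beta)\colon\theta(\cdot,t)\in H^\beta\}$ for some solution if and only if it is a countable union of compact sets and is downward closed in $\beta$. For every $s\in(0,2]$ the same holds with $(2s/(2+s),s)$ in place of $(1,2)$. In particular, instantaneous continuous loss of regularity occurs in every $H^s$ with $0<s<2$.
\end{abstract}
\maketitle

\noindent{\small Keywords: surface quasi-geostrophic equation, ill-posedness, loss of regularity, recovery of regularity, weak-strong uniqueness.}

\section{Introduction}

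This paper studies the inviscid surface quasi-geostrophic equation (SQG),
\begin{equation}\label{sqg}
\p_t\theta+v[\theta]\cdot\na\theta=0\qquad\text{in }\R^2\times[0,T],
\end{equation}
where, with the convention $\na^\perp=(\p_2,-\p_1)$,
\[
v[\theta]:=\na^\perp\Lambda^{-1}\theta,\qquad \Lambda^{-1}\theta(x):=\frac1{2\pi}\int\frac{\theta(y)}{|x-y|}\dd y .
\]

The equation describes the surface temperature of a rapidly rotating stratified fluid \cite{HPGS}. Its mathematical study began with Constantin, Majda and Tabak \cite{CMT}, and it is locally well-posed in $H^s$ for $s>2$. Resnick \cite{R} constructed global weak solutions in $L^2$, while Buckmaster, Shkoller and Vicol \cite{BSV} showed that rougher weak solutions are not unique.

Well-posedness fails in $H^2$, as shown by C\'ordoba and Mart\'inez-Zoroa \cite{CM} and by Jeong and Kim \cite{JK}; the first of these works also covers $s\in(3/2,2)$. Our starting point is the theorem of C\'ordoba, Mart\'inez-Zoroa and O\.za\'nski \cite{CMO}. For $s\in(3/2,2)$ they found a compactly supported solution whose Sobolev exponent at time $t$ is exactly $s/(1+ct)$, for some $c>0$ and for a short time. It is unique among classical solutions in $L^\infty_tH^{1+\alpha}_x$, $\alpha>0$. More recently, Chen, Miao and Xie \cite{CMX} obtained, for $s\in(1,2)$ and any $T$, a solution with $H^s$ data that is unique in this class and satisfies
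\begin{equation}\label{cmx}
\theta(t)\notin H^\beta\qquad\text{for } t\in(0,T],\quad \beta>\frac{s(3-s)}{1+2s-s^2}.
\end{equation}
For the Euler equations, gap loss and continuous loss were proved in \cite{CMO2} and \cite{JMO}, respectively. See also \cite{patch} for vortex patches whose boundary regularity returns at exceptional times.

Each of the two SQG results exhibits one particular way of losing regularity. Here we ask which ways are possible. For exponents in $(1,2)$ we give a complete answer: the only restrictions are those obeyed by every weakly continuous curve in $L^2$.

\subsection{Main results}

For $s\in(0,2]$ we set
\[
s_*:=\frac{2s}{2+s},\qquad\text{so that}\qquad\frac1{s_*}=\frac1s+\frac12 .
\]
The main case is $s=2$, $s_*=1$. We call a function \emph{symmetric} if it is odd in $x_2$ and invariant under rotation by $\pi/2$. We write $\mathcal S_T$ for the set of smooth symmetric solutions of \eqref{sqg} on $[0,T]$ that are supported in some annulus $\{R_1\le|x|\le R_2\}$ with $R_1>0$. It contains the zero solution.

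Our building block is a norm inflation that begins and ends at chosen times.

\begin{thm}[Transient norm inflation]\label{T0}
Let $s\in(0,2]$, $s_0\in(s_*,s)$ and $0<t_1<t_0\le T$, and define $\sigma\colon[0,T]\to[s_0,s]$ by
\begin{equation}\label{tent}
\frac1{\sigma(t)}=\frac1s+\Big(\frac1{s_0}-\frac1s\Big)\Big(1-\frac{|t-t_0|}{t_1}\Big)_+ .
\end{equation}
For every $\theta\in\mathcal S_T$ there are $\theta_L\in\mathcal S_T$, defined for large $L$, with the following properties as $L\to\infty$.
\begin{enumerate}
\item[(i)] $\|\theta_L(t)-\theta(t)\|_{H^\beta}$ tends to $0$ uniformly on compact subsets of $\{(t,\beta)\colon0\le\beta<\sigma(t)\}$, and to $\infty$ uniformly on compact subsets of $\{(t,\beta)\colon\sigma(t)<\beta<2\}$.
\item[(ii)] $|x|^{-3/2}(\theta_L-\theta)\to0$ uniformly, and $\theta_L\to\theta$ in $C([0,T];H^k(B_\rho^c))$ for all $k$ and all $\rho>0$.
\item[(iii)] If $\theta$ is supported in the open ball $B_R$ for all $t$, then so is $\theta_L$ for large $L$.
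\end{enumerate}
\end{thm}

\begin{defn}[Solutions]
A \emph{weak solution} is a weakly continuous map $\theta\colon[0,T]\to L^2(\R^2)$ such that $\p_t\theta+\operatorname{div}(\theta v[\theta])=0$ in distributions. It is \emph{admissible} if $\|\theta(t)\|_{L^2}\le\|\theta(0)\|_{L^2}$ for all $t$. It is \emph{classical} if it is differentiable and satisfies \eqref{sqg} at every point of $\R^2\times[0,T]$.
\end{defn}

\begin{thm}[Main result]\label{T1}
Let $s\in(0,2]$, $T>0$, $\Omega:=[0,T]\times(s_*,s)$ and $E\subset\Omega$. There is a weak solution $\theta$ with
\begin{equation}\label{regset}
\{(t,\beta)\in\Omega\colon\theta(t)\in H^\beta\}=E
\end{equation}
if and only if $E$ is a countable union of compact sets, and $(t,\beta)\in E$ implies $\{t\}\times(s_*,\beta]\subset E$.

In that case, given $\varepsilon>0$ and a compact set $E_0\subset E$, one can choose $\theta$ so that in addition
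\begin{enumerate}
\item[(a)] $\theta$ is a symmetric classical solution, supported in $B_\varepsilon$, and $\theta(t)\in C^\infty(\R^2\setminus\{0\})$ for all $t$;
\item[(b)] $\|\theta(t)\|_{H^\beta}\le\varepsilon$ whenever $(t,\beta)\in E_0$ or $\beta\le s_*$;
\item[(c)] for every $T'\le T$, $\theta$ is the only admissible weak solution on $[0,T']$ with initial data $\theta(0)$.
\end{enumerate}
\end{thm}

Taking $E=\{(t,\beta)\in\Omega\colon\beta\le\sigma(t)\}$, with $s$ slightly larger than $\max\sigma$ and $E_0$ the graph of $\sigma$, we obtain the following.

\begin{cor}[Prescribed exponent]\label{C1}
Let $T,\varepsilon>0$, and let $\sigma\colon[0,T]\to(0,2)$ be continuous with $\max\sigma^{-1}-\min\sigma^{-1}<1/2$. (This is automatic if $\sigma\ge1$.) Then there is a solution satisfying {\rm(a)} and {\rm(c)} such that, for all $t\in[0,T]$,
\[
\|\theta(t)\|_{H^{\sigma(t)}}\le\varepsilon\qquad\text{and}\qquad\theta(t)\notin H^\beta\ \text{ for all }\beta>\sigma(t).
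\]
\end{cor}

The choice $\sigma(t)=s/(1+ct)$ extends the theorem of \cite{CMO} from $s\in(3/2,2)$ to all $s\in(0,2)$, with any $c,T>0$ such that $cT<s/2$. The exponent may also increase or oscillate.

Theorem~\ref{T1} allows jumps as well. The exponent can drop at $t=0$ from any value in $(1,2)$ to exactly any smaller value in $[1,2)$, and then stay there. By comparison, the gap in \eqref{cmx} closes as $s\to2$. With $E=([0,T]\cap\mathbb Q)\times(1,2)$ we get a solution that lies in every $H^\beta$, $\beta<2$, at rational times, and in no $H^\beta$, $\beta>1$, at irrational times. No solution does the opposite.

The uniqueness class in (c) requires no regularity. It contains the class used in \cite{CMO,CMX}, since solutions in $L^\infty_tH^{1+\alpha}_x$ conserve the $L^2$ norm.

\begin{rem}
We have not been able to replace $(s_*,s)$ by the whole interval $(0,2)$. Every exponent in $(0,2)$ is covered, but along one solution we can only vary $1/\beta$ by $1/2$. We also make no claim about $\beta=2$.
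\end{rem}

\subsection{Ideas of the proof}

We take two ideas from \cite{CMO}. One is to deform an oscillatory perturbation by a hyperbolic flow whose strain is logarithmic in the length scale. The other is to place rotationally symmetric layers around the origin. The proof has three steps.

\medskip\noindent\texttt{Step 1.} We find a background flow that stretches a perturbation and then restores it.

\smallskip
In its own frame, a travelling vortex pair has two hyperbolic points joined by a segment of its axis. Consider a blob of diameter $\mu=\ee^{-L}$ at distance $\mu$ from the first point. After time $L$ it has become a filament of length $1$ and width $\mu^2$. After time $2L$ it is round again, near the second point. To keep it undeformed before and after this passage, we put a steady group of vortices of size $\mu$ at each hyperbolic point. These are tuned so that the velocity along the axis has a degenerate zero, where the blob can wait. If the blob has $L^2$ norm $\mu^{a}$, then multiplying its frequency by $1/\mu$ changes the reciprocal of its Sobolev exponent by $1/a$. We need its amplitude to be smaller than $\mu$, that is $a>2$. This is the origin of $s_*$.

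\medskip\noindent\texttt{Step 2.} We control the solution for a time $CL$, with $C$ arbitrarily large.

\smallskip
The errors acting on the background are only of size $\ee^{-cL}$ with $c$ small, so Gronwall's inequality is not enough. We show that the linearized flow grows faster than a given small rate in only finitely many directions (compare \cite{FS}). We select the data in those directions by Wa\.zewski's topological argument \cite{W}, in the form familiar from the construction of multi-solitons \cite{CMM}. The steady states come from desingularizing point vortices. This is a known technique, see \cite{ADMW,GS,HW} for travelling and rotating solutions, but we give a proof because we need information about the streamlines.

The filament has an exponentially large gradient. We control it using analyticity in the direction of the axis only. Analyticity was used for thin SQG fronts in \cite{FR}. Our norms follow Duchon and Robert \cite{DR}, and the expansion of the singular integral is in the spirit of \cite{CCGS}.

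\medskip\noindent\texttt{Step 3.} We add infinitely many layers.

\smallskip
A stopping time argument chooses the functions \eqref{tent} so that each point of $\Omega\setminus E$ sees infinitely many inflations and each point of $E$ sees finitely many. Uniqueness follows from weak-strong stability, because the smooth approximations converge very fast. Galeati \cite{G} used this principle for generic data of the 2D Euler equations.

\medskip
Section~\ref{sec2} lists standard facts, and Section~\ref{sec3} treats the filament. Theorem~\ref{T0} is proved in Section~\ref{sec4}, and Theorem~\ref{T1} in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

We write $B_R$ for the open ball of radius $R$ about $0$ and $\|\cdot\|_p$ for the $L^p$ norm. Supports and norms refer to the space variable, unless stated otherwise.

Data in $C_c^\infty$ give a unique local smooth solution of \eqref{sqg}. It depends continuously on the data, and it can be continued as long as its $H^3$ norm is bounded \cite{CMT}. By uniqueness, symmetric data give symmetric solutions. The underlying estimate is
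\begin{equation}\label{energy}
|\langle u\cdot\na f,f\rangle_{H^k}|\lec_k\|u\|_{H^k}\|f\|_{H^k}^2,\qquad\operatorname{div}u=0,\quad k\ge3 .
\end{equation}

If $f\in L^1$ vanishes on $B(x_0,d)$, then the integral formula extends $v[f]$ holomorphically to $\{x\in\mathbb C^2\colon|x-x_0|<d/4\}$, and there
\begin{equation}\label{far}
|\na^jv[f]|\lec_jd^{-2-j}\|f\|_1 .
\end{equation}

The components $v_1,v_2$ of $v$ are skew-adjoint on $L^2$, and $\|v[f]\|_2=\|f\|_2$. For $a\in C_c^\infty$,
\begin{equation}\label{comm}
\text{the commutator $[a,v_j]$ is bounded from $H^{-1}$ to $L^2$ and from $L^2$ to $H^1$.}
\end{equation}
This follows by Fourier transform from $\big|\xi/|\xi|-\xi'/|\xi'|\big|\le2|\xi-\xi'|/\max(|\xi|,|\xi'|)$.

\section{Properties of oscillatory filaments}\label{sec3}

After the change of variables $x=(my_1,y_2/m)$, the operator $\Lambda^{-1}$ becomes convolution with
\[
G_m(y):=\frac1{2\pi}\big(m^2y_1^2+m^{-2}y_2^2\big)^{-1/2}.
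\]
For $m\ge1$ the symbol of $\na G_m*$ is bounded by $m$. The next lemma says that a function of small amplitude hardly deforms itself, even if its gradient is very large.

\begin{lemma}[Filament lemma]\label{Lfil}
For every $C_0\ge1$ there is an even, nonzero $g\in C_c^\infty((-1,1);[0,1])$ such that the following holds for all sufficiently small $\eta>0$. Let $S,\delta,K$ and $m\in C^1([0,S])$ satisfy
\[
0\le S\le C_0\log\eta^{-1},\qquad0<\delta\le\eta,\qquad1\le K\le\eta^{-C_0},\qquad 1\le m\le\eta^{-C_0},\qquad|\dot m|\le C_0m .
\]
Let $h(y,\tau)$ be continuous, odd in $y_2$, real for real $y$, and holomorphic in $y$ with $|h|\le\eta$ on $\{y\in\mathbb C^2\colon|y_1|,|y_2|<10\}$. Let $w$ be a smooth solution on $[0,S]$, supported in $(-2,2)^2$, of
\begin{equation}\label{weq}
\p_\tau w+\na^\perp(h+\delta G_m*w)\cdot\na w=0,\qquad w(y,0)=g(y_1)g(y_2)\sin(Ky_2).
\end{equation}
Then, with constants depending only on $C_0$,
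\begin{equation}\label{wbounds}
\supp w\subset[-\tfrac32,\tfrac32]^2,\qquad\|\na^jw\|_2\lec K^j\quad(0\le j\le3),\qquad\|\p_2w\|_2\gtrsim K .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Truncation.} Let $N:=\eta^{-5C_0-1}$, and define $\gamma=\gamma(C_0)\in(0,1)$ by $N^{1-\gamma}=\eta^{-1/6}$. We choose $g$ in the Gevrey class of order $1/\gamma$. In the same class we choose an even $\chi\in C_c^\infty((-4,4))$ with $\chi=1$ on $[-3,3]$. Compactly supported functions of this class have Fourier transforms bounded by $C\ee^{-c|\xi|^\gamma}$.

Since $w$ is supported in $(-2,2)^2$, we may replace $h$ in \eqref{weq} by $h^\chi:=\chi(y_1)\chi(y_2/2)h$. Let $P_N$ be the Fourier projection onto $\{|\xi_1|\le N\}$, and set $q_0:=P_Nw(\cdot,0)$ and $\oh:=P_Nh^\chi$. Then
\begin{equation}\label{trunc}
\|w(0)-q_0\|_{H^3}+\|h^\chi-\oh\|_{H^4}\le\ee^{-cN^\gamma}.
\end{equation}
We will solve the equation in \eqref{weq} with $\oh$ in place of $h$ and with data $q_0$, and then compare this solution $\ow$ with $w$.

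\smallskip\emph{The norms.} Let $\kappa:=\eta^{1/4}$ and $\na_m:=(m^{-2}\p_1,\p_2)$. For real $f(y,\tau)$ whose Fourier transform in $y$ is continuous in $\tau$ for almost every $\xi$, set
\[
\|f\|:=\Big\|\sup_{0\le\tau\le S}\ee^{\kappa(S-\tau)|\xi_1|}\Big(1+|\xi_1|+\frac{|\xi_2|}K\Big)^5|\widehat f(\xi,\tau)|\Big\|_{L^1_\xi\cap L^2_\xi},\qquad\|f\|':=\|f\|+\|\na_mf\| .
\]
The weight is submultiplicative. With the normalization $\widehat{f_1f_2}=\widehat f_1*\widehat f_2$, Young's inequality shows that both norms define Banach algebras. Moreover,
\begin{equation}\label{duh}
\Big\|\int_0^\tau\p_1f\Big\|\le\kappa^{-1}\|f\|,\qquad\Big\|\int_0^\tau\p_1f\Big\|'\lec\kappa^{-2}\|f\|' .
\end{equation}
The first bound follows from $\int_0^\infty|\xi_1|\ee^{-\kappa|\xi_1|t}\dd t=\kappa^{-1}$. For the second we also use $m(\tau)^{-2}\le m(\tau')^{-2}+2C_0(\tau-\tau')$ for $\tau'\le\tau$, and $\int_0^\infty\xi_1^2\,t\,\ee^{-\kappa|\xi_1|t}\dd t=\kappa^{-2}$.

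If $f$ is odd in $y_2$, then $f=y_2\int_0^1(\p_2f)(y_1,ty_2)\dd t$. The substitution $y_2\mapsto ty_2$, $t\le1$, increases $\|\cdot\|$ by at most a factor $t^{-1/2}$. Multiplication by a fixed test function of $y_2$ is bounded. Hence
\begin{equation}\label{hardy}
\|\chi(y_2)f\|'\lec\|\na_mf\|\qquad\text{for $f$ odd in $y_2$.}
\end{equation}
For $|\xi_1|\le N$ and small $\eta$ we have $\kappa S|\xi_1|\le\eta^{1/5}N^{1-\gamma}|\xi_1|^\gamma=\eta^{1/30}|\xi_1|^\gamma$. The Gevrey decay and Cauchy's estimates for $h$ therefore give
\begin{equation}\label{data}
\|q_0\|\lec1,\qquad\|\chi(y_2)\p_2^n\oh\|'\lec\eta\,n!\quad\text{uniformly in }n\ge0 .
\end{equation}

\smallskip\emph{The nonlocal term.} For a small constant $c_0$, let $\mathcal X$ be the set of pairs $(\varphi,q)$ that are odd in $y_2$ and satisfy $\supp q\subset\{|y_2|\le1\}$ and $\|\varphi\|'+\|q-q_0\|\le c_0$. For such a pair we define a diffeomorphism $\Xi$ and functions $\ow$, $\mathcal H$ by
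\[
\Xi(y):=(y_1,y_2+\varphi(y)),\qquad\ow\circ\Xi:=\frac q{1+\p_2\varphi},\qquad\mathcal H:=\chi(y_2)\,\big[(\oh+\delta G_m*\ow)\circ\Xi\big].
\]
We claim that
\begin{equation}\label{Hclaim}
\|\mathcal H\|'\lec\eta,\quad\text{and $(\varphi,q)\mapsto\mathcal H$ is Lipschitz on $\mathcal X$ in this norm, with constant $O(\eta)$.}
\end{equation}
For the part containing $\oh$ this follows from \eqref{data} by Taylor expansion in $\varphi$.

For the other part let $F:=(\na_m(G_m*\ow))\circ\Xi$ and $\mathcal K(Z):=-Z/(2\pi|Z|^3)$. We change variables by $\Xi$, which does not affect the principal value because the kernel is odd. Writing $z=(Z_1,m^2Z_2)$, we obtain
\[
F(y)=\frac1m\,\mathrm{p.v.}\!\int\mathcal K\Big(Z_1,\ Z_2+Z\cdot\int_0^1\na_m\varphi(y-tz)\dd t\Big)\,q(y-z)\dd Z .
\]
Expand $\mathcal K$ about $Z$ in its second argument. The $n$-th term is a sum of $2^n$ averages, over $(t_1,\dots,t_n)\in[0,1]^n$, of expressions
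\[
\mathrm{p.v.}\!\int k(Z)\,q(y-z)\prod_{j=1}^n(\na_m\varphi)_{i_j}(y-t_jz)\dd Z,\qquad k(Z):=\frac{\p_2^n\mathcal K(Z)}{n!}Z_{i_1}\cdots Z_{i_n}.
\]
The kernel $k$ is odd, homogeneous of degree $-2$, and bounded by $C^{n+1}$ on the unit circle. Thus, for all $\zeta\in\R^2$ and $0<\rho_1<\rho_2$,
\[
\Big|\int_{\rho_1<|Z|<\rho_2}k(Z)\ee^{-i\zeta\cdot Z}\dd Z\Big|=\Big|\int_{\mathbb S^1}k(e)\int_{\rho_1}^{\rho_2}\frac{\sin(\rho\,\zeta\cdot e)}\rho\dd\rho\dd e\Big|\lec C^{n+1}.
\]
So each expression is a multilinear Fourier multiplier with symbol $O(C^{n+1})$, uniformly in $m$, and its norm is $O(C^{n+1}\|q\|\|\na_m\varphi\|^n)$. If $c_0$ is small, the series converges, and $F$ is bounded and Lipschitz on $\mathcal X$ in the norm $\|\cdot\|$. The function $(G_m*\ow)\circ\Xi$ is odd in $y_2$, and applying $\na_m$ to it gives $F+F_2\na_m\varphi$. Hence \eqref{hardy} and $\delta\le\eta$ prove \eqref{Hclaim}.

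\smallskip\emph{The fixed point.} Consider the system
\[
\varphi=-\int_0^\tau\p_1\mathcal H,\qquad q=q_0-\int_0^\tau\p_1(bq),\qquad\text{where }b:=\frac{\p_2\mathcal H}{1+\p_2\varphi}.
\]
By \eqref{duh} and \eqref{Hclaim}, the right-hand sides define a contraction of $\mathcal X$. Its fixed point satisfies $\|\varphi\|'+\|q-q_0\|\lec\eta\kappa^{-2}=\eta^{1/2}$.

Let $\ou:=\na^\perp(\oh+\delta G_m*\ow)$. For $|y_2|\le3$ the chain rule gives
\begin{equation}\label{ubar}
\ou\circ\Xi=(b,\ -\p_1\mathcal H+b\,\p_1\varphi)=(\p_\tau+b\,\p_1)\Xi .
\end{equation}
Both $q$ and $1+\p_2\varphi$ solve $\p_\tau f+\p_1(bf)=0$. So their quotient satisfies $(\p_\tau+b\,\p_1)(\ow\circ\Xi)=0$. Since it vanishes for $|y_2|>1$, \eqref{ubar} yields $\p_\tau\ow+\ou\cdot\na\ow=0$ on $\R^2$, with $\ow(0)=q_0$.

We have $\|\ow\circ\Xi-q_0\|\lec\eta^{1/2}$, and $\|\na^j\varphi\|_\infty\lec\eta^{1/2}K^{j-1}$ for $1\le j\le5$. Also $\|\p_2q_0\|_2\gtrsim K$. The chain rule and \eqref{ubar} now give
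\begin{equation}\label{wbar}
\|\na^j\ow\|_2\lec K^j\quad(0\le j\le4),\qquad\|\p_2\ow\|_2\gtrsim K,\qquad|\ou|\lec\eta\ \text{ on }[-2,2]^2 .
\end{equation}

\smallskip\emph{Comparison.} As long as $\|w-\ow\|_{H^3}\le1$, estimates \eqref{energy}, \eqref{trunc} and \eqref{wbar} give
\[
\frac{\mathrm d}{\mathrm d\tau}\|w-\ow\|_{H^3}\lec mK^4\big(\|w-\ow\|_{H^3}+\ee^{-cN^\gamma}\big).
\]
Here $mK^4S\le\eta^{-5C_0}S$, which is much smaller than $N^\gamma=\eta^{-5C_0-5/6}$. Therefore $\|w-\ow\|_{H^3}\le\ee^{-cN^\gamma/2}$ on $[0,S]$. This transfers the norm bounds in \eqref{wbar} to $w$, for $j\le3$. It also shows that the velocity in \eqref{weq} is $O(\eta)$ on $[-2,2]^2$, so the support of $w$ moves by at most $O(\eta S)$.
\end{proof}

\section{Norm inflation}\label{sec4}

This section is devoted to Theorem~\ref{T0}.

\subsection{The background flow}

\begin{defn}[Cluster]
Let $H$ be a polynomial and let $\Theta\in C_c^\infty(\R^2)$, both odd in $x_2$. Set $\oP:=H+\Lambda^{-1}\Theta$ and $\ou:=\na^\perp\oP$. We call $\Theta$ a \emph{cluster in the field $H$} if $\ou\cdot\na\Theta=0$ and there is a smooth bounded open set $D\supset\supp\Theta$ with the following properties. It is invariant under reflection in the $x_1$ axis, and $\overline D$ does not meet this axis. On the boundary of each component of $D$ the function $\oP$ is constant. In the closure of each component it has exactly one critical point, which is a nondegenerate interior extremum.

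The function $x\mapsto\ou_1(x,0)$ is the \emph{axis velocity} of the cluster.
\end{defn}

We begin with a single vortex. Fix a radial, nonincreasing $\omega_0\in C_c^\infty(B_1)$ that is constant near $0$ and has integral $2\pi$. Let $\Psi_0:=\Lambda^{-1}\omega_0$. On functions that are odd under a reflection $y\mapsto\overline y$, the operator $\Lambda^{-1}$ acts on a half-plane through the kernel
\begin{equation}\label{pos}
\frac1{2\pi}\Big(\frac1{|x-y|}-\frac1{|x-\overline y|}\Big)>0 .
\end{equation}
Applying this to $\p_1\omega_0$ shows that $\Psi_0$ has negative radial derivative away from $0$. Also $2\pi\,\p_1^2\Psi_0(0)=\int y_1|y|^{-3}\p_1\omega_0<0$. In particular $\omega_0=F_0(\Psi_0)$ for a smooth nondecreasing $F_0$ that vanishes on $(-\infty,\Psi_0(e_1)]$.

\begin{lemma}[A vortex in a weak field]\label{Lone}
There is a $C^1$ map $h\mapsto(\omega[h],\Psi[h],c[h])\in C^2(\overline{B_2})^2\times\R^2$, defined for $h$ near $0$ in $C^2(\overline{B_2})$, with value $(\omega_0,\Psi_0,0)$ at $h=0$. It commutes with rotations and reflections. The function $\omega[h]$ is supported in $B_{3/2}$ and is a smooth function of $\Psi[h]$, and
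\begin{equation}\label{onev}
\Psi[h]=\Lambda^{-1}\omega[h]+h-c[h]\cdot y\quad\text{in }B_2,\qquad c[h]\int\omega[h]=\int\omega[h]\na h .
\end{equation}
If $h$ is smooth, then so is $\omega[h]$.
\end{lemma}

\begin{proof}
Let $Q:=F_0'(\Psi_0)\ge0$ and $\mathcal A\zeta:=\zeta-\Lambda^{-1}(Q\zeta)$. This operator is a compact perturbation of the identity on $C^2(\overline{B_2})$. It is symmetric for the form $(\zeta,\zeta')_Q:=\int Q\zeta\zeta'$, which is positive definite on $\mathcal N:=\ker\mathcal A$. By the Fredholm alternative, $\mathcal A$ is an automorphism of the orthogonal complement $\mathcal N^\perp$.

Clearly $\p_1\Psi_0,\p_2\Psi_0\in\mathcal N$. We claim that any $\zeta\in\mathcal N$ orthogonal to both is radial. Let $e$ be a unit vector, and let $\zeta_e$ be the odd part of $\zeta$ under reflection in the line $e^\perp$. Let $\mathcal T$ be the operator with kernel \eqref{pos} on $\{y\cdot e>0\}$. There $\zeta_e=\mathcal T(Q\zeta_e)$, and the positive function $\zeta_*:=-\p_e\Psi_0$ solves the same equation. Integrating over the half-plane,
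\[
\int Q\zeta_*|\zeta_e|\le\int Q\zeta_*\,\mathcal T(Q|\zeta_e|)=\int Q\zeta_*|\zeta_e| .
\]
Equality forces $Q\zeta_e$ to have one sign there. Since $\int Q\zeta_*\zeta_e=0$, we get $Q\zeta_e=0$, and so $\zeta_e=0$. This proves the claim.

Let $\zeta_1,\dots,\zeta_n$ be a basis of the radial elements of $\mathcal N$. Each $Q\zeta_k$ is smooth and radial, and vanishes near $0$ and outside $B_1$. So $Q\zeta_k=F_k(\Psi_0)$ for a smooth $F_k$ that vanishes on $(-\infty,\Psi_0(e_1)]$. We solve
\[
\Psi-\Lambda^{-1}\omega+c\cdot y=h,\qquad\Psi=\Psi_0+\zeta,\qquad\omega=1_{B_2}\Big(F_0+\sum_ka_kF_k\Big)(\Psi)
\]
for $(\zeta,a,c)\in\mathcal N^\perp\times\R^n\times\R^2$. The derivative of the left-hand side at $0$ is $(\zeta,a,c)\mapsto\mathcal A\zeta-\sum a_k\zeta_k+c\cdot y$. It is invertible, because $(y_i,\p_j\Psi_0)_Q=\int y_i\p_j\omega_0=-2\pi\delta_{ij}$ and radial functions are orthogonal to $y_i$ and $\p_j\Psi_0$. The inverse function theorem gives the map, and local uniqueness gives its equivariance.

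The second identity in \eqref{onev} follows from $\int\omega\na\Psi=0$ and $\int\omega\na\Lambda^{-1}\omega=0$. Smoothness follows by iterating the first identity, since $\Lambda^{-1}$ gains one derivative in H\"older spaces.
\end{proof}

\begin{lemma}[Two clusters]\label{Lclusters}
\leavevmode
\begin{enumerate}
\item[(i)] For some $V>0$ there is a cluster $\Theta_0$ in the field $-Vx_2$ whose axis velocity $U_0$ is positive on $(-1,1)$ and satisfies $U_0(\pm1)=0$ and $U_0'(\pm1)=\mp1$.
\item[(ii)] There are $x_*\ge0$ and a cluster $\Theta_-$ in the field $x_1x_2$ whose axis velocity $U$ is odd, is positive on $(x_*,\infty)$, and satisfies $U(x_*)=U'(x_*)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Point vortices.} Consider the stream function $H(x)+\sum_p\Gamma_p|x-p|^{-1}$, and let $H_p$ be this sum without the term at $p$. We look for equilibria, that is, $\na H_p(p)=0$ for all $p$.

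In case (i) we take $H=-x_2$ and the points $(0,\pm1)$. In case (ii) we take $H=x_1x_2$ and the eight points $(\pm1,\pm1)$, $(\pm b,\pm b)$, where $b\in(0,1)$. Let $\mathcal G$ be the group of those symmetries $O$ of the square $[-1,1]^2$ for which $H\circ O=\pm H$. We require $\Gamma_{Op}=\pm\Gamma_p$, with the same sign. The reflection in the line through $0$ and $p$ preserves $H$, so $\na H_p(p)$ is parallel to $p$. Thus there is one unknown strength and one linear equation for each orbit of $\mathcal G$.

In case (i) the equation is $-1+\Gamma_{e_2}/4=0$. The axis velocity is then $8(1+x^2)^{-3/2}-1$. It has simple zeros at $\pm\sqrt3$ and is positive between them.

In case (ii) write $\Gamma_{(1,1)}=-\gamma_1$ and $\Gamma_{(b,b)}=-b^3\gamma_2$. At $(t,t)$, $t>0$, the stream function equals $t^2-\gamma_1q(t)-\gamma_2b^2q(t/b)$, where
\[
q(t):=\frac1{\sqrt2}\Big(\frac1{|t-1|}+\frac1{t+1}-\frac2{\sqrt{1+t^2}}\Big).
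\]
Let $k(t):=q'(t)/(2t)$ for $t\ne1$. Let $k_1:=\frac14-\frac1{8\sqrt2}\in(0,1)$ be the corresponding value at $t=1$ when the singular term is omitted. The equations are
\[
k_1\gamma_1+k(1/b)\gamma_2=1,\qquad k(b)\gamma_1+k_1\gamma_2=1 .
\]
For $t<1$ we have $\sqrt2\,k(t)=2(1-t^2)^{-2}+(1+t^2)^{-3/2}$, so $k(t)>1$. Since $q(0)=0$ and $q(t)=q(1/t)/t$, it follows that $k<0$ on $(1,\infty)$. Hence the determinant $\Delta:=k_1^2-k(b)k(1/b)$ is positive, and
\[
\gamma_1=\frac{k_1-k(1/b)}\Delta>0,\qquad\gamma_2=\frac{k_1-k(b)}\Delta<0 .
\]
The axis velocity is
\[
U(x)=x-\gamma_1W(x)-\gamma_2bW(x/b),\qquad W(x):=\frac2{(1+(x-1)^2)^{3/2}}-\frac2{(1+(x+1)^2)^{3/2}} .
\]
As $b\to1$ we have $k(b)\to\infty$ and $k(1/b)\to-\infty$. So $\gamma_1,\gamma_2\to0$, and $U(x)/x\to1$ uniformly. As $b\to0$ we have $k(1/b)\to0$, so $\gamma_1\to1/k_1$ and $\gamma_2$ stays bounded. Then $U(1)\to1-W(1)/k_1$, which is negative because $W(1)>1$. We can thus fix $0<b_0<b_1<1$ such that $\inf_{x>0}U(x)/x$ is negative for $b=b_0$ and positive for $b=b_1$.

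\smallskip\emph{Desingularization.} For small $\rho>0$ we set
\[
\Theta(x):=\sum_p\frac{\Gamma_p}{\rho^2}\,\omega[h_p]\Big(\frac{x-p}\rho\Big),\qquad H_p(x):=H(x)+\sum_{p'\ne p}\frac{\Gamma_{p'}}{2\pi}\int\frac{\omega[h_{p'}](y)}{|x-p'-\rho y|}\dd y .
\]
Here $\Gamma_{Op}=\pm\Gamma_p$ and $h_{Op}\circ O=h_p$ for $O\in\mathcal G$. We impose
\begin{equation}\label{desing}
h_p(y)=\frac\rho{\Gamma_p}H_p(p+\rho y),\qquad\int\omega[h_p](y)\,(\na H_p)(p+\rho y)\dd y=0 .
\end{equation}
By symmetry, the second condition is again one scalar equation for each orbit. The system is $C^1$ up to $\rho=0$, where it says that $h_p=0$ and that the point vortices are in equilibrium. There its derivative in $(h,\Gamma)$ is triangular. The diagonal blocks are the identity and the invertible linear system solved above. The implicit function theorem gives solutions for $\rho\in[0,\rho_0]$, continuous in $\rho$ and, in case (ii), jointly in $(\rho,b)\in[0,\rho_0]\times[b_0,b_1]$.

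By \eqref{desing} and \eqref{onev}, each $h_p$ is smooth and $c[h_p]=0$. So $\oP(p+\rho y)=\Gamma_p\rho^{-1}\Psi[h_p](y)$ for $y\in B_2$, and therefore $\ou\cdot\na\Theta=0$. For small $\rho$ the function $\Psi[h_p]$ is $C^2$-close to $\Psi_0$. Hence $\Theta$ is a cluster, with $D$ the union of the sets $p+\rho\{y\in B_2\colon\Psi[h_p](y)>\Psi_0(\frac74e_1)\}$.

\smallskip\emph{The axis velocity.} In case (i) it is even, and for small $\rho$ it is still positive between two simple zeros. A rescaling $\Theta_0(x):=c_1\Theta(c_2x)$ gives the stated normalization.

In case (ii), $U$ is odd. The quotient $U(x)/x$ is continuous in $(x,\rho,b)$ for $x\in[0,\infty]$, with value $1$ at $x=\infty$. Fix $\rho>0$ so small that its minimum over $x$ still has opposite signs at $b_0$ and $b_1$. For some $b\in(b_0,b_1)$ the minimum is zero. We let $x_*$ be the largest point at which it is attained.
\end{proof}

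We set $\Theta_+:=-\Theta_-$, which is a cluster in the field $-x_1x_2$.

\subsection{Control of the background}

We do not need the clusters to be stable. The following substitute is enough.

\begin{lemma}[Stability up to finitely many modes]\label{Lstab}
Let $\Theta$ be a cluster and let $C_0\ge1$. There are $n\ge0$, a bounded linear map $\Pi\colon L^2(D)\to\R^n$, a right inverse $J\colon\R^n\to C_c^\infty(D)$ of $\Pi$ that is linear and has values odd in $x_2$, and a compact set $D'\subset D$, such that the following holds for all small $\eta>0$.

Let $S\le C_0\log\eta^{-1}$. Let $f$ be smooth, odd in $x_2$ and supported in $D$ on $[0,S]$, with $f(0)\in J(\R^n)$. Suppose that
\[
\p_\tau f+(\ou+v[f]+e)\cdot\na(\Theta+f)=0,\qquad\operatorname{div}e=0,\qquad\|e\|_{H^3(D)}\le\eta^{3/2},\qquad|\Pi f|\le\eta .
\]
Then $\|f\|_{H^3}\le\eta^{3/4}$ and $\supp(\Theta+f)\subset D'$ on $[0,S]$. Moreover, $\frac{\mathrm d}{\mathrm d\tau}|\Pi f|>0$ whenever $|\Pi f|=\eta$.
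\end{lemma}

\begin{proof}
Let $\nu:=1/(10C_0)$, so that $\ee^{\nu S}\le\eta^{-1/10}$. We write $\p_\tau f=\mathcal Lf+\mathcal E$, where
\[
\mathcal Lf:=-\ou\cdot\na f-v[f]\cdot\na\Theta,\qquad\mathcal E:=-(v[f]+e)\cdot\na f-e\cdot\na\Theta .
\]
Initially $\|f\|_{H^3}\lec\eta$. By continuity we may assume $\|f\|_{H^3}\le\eta^{3/4}$, provided that we improve this bound. Then $\|\mathcal E\|_2\lec\eta^{3/2}$.

\smallskip\emph{The $L^2$ estimate.} We work in the odd subspace of $L^2(D)$. The flow $\Phi_\tau$ of $\ou$ preserves $D$, so $-\ou\cdot\na$ generates a unitary group. The operator $f\mapsto v[f]\cdot\na\Theta$ is bounded, and its symmetric part is compact by \eqref{comm}. So $\mathcal L$ is a skew-adjoint operator plus a compact one. By Duhamel's formula, $\ee^{\mathcal L}$ is a unitary operator plus a compact one. Its spectrum in $\{|z|\ge\ee^\nu\}$ thus consists of finitely many eigenvalues of finite multiplicity.

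Let $P$ be the corresponding spectral projection. It commutes with the group, and $\|\ee^{\tau\mathcal L}(1-P)\|\lec\ee^{\nu\tau}$ for $\tau\ge0$. On the range of $P$ the eigenvalues of $\mathcal L$ have positive real part. We identify this range with $\R^n$ in such a way that $\mathcal Lp\cdot p\ge c|p|^2$, and we let $\Pi$ be $P$ in these coordinates. Since $C_c^\infty(D)$ is dense, $\Pi$ has a right inverse $J$ as required. Duhamel's formula for $(1-P)f$, and the equation for $Pf$, give
\begin{equation}\label{L2}
\|f\|_2\lec\eta\,\ee^{\nu\tau},\qquad\frac12\frac{\mathrm d}{\mathrm d\tau}|\Pi f|^2\ge c|\Pi f|^2-C\eta^{5/2}.
\end{equation}
The second inequality proves the last claim of the lemma.

\smallskip\emph{Growth of the flow.} In a component of $D$ with critical point $x_c$ we have $|\ou|^2\sim|\oP-\oP(x_c)|$. So $|\ou|$ varies by a bounded factor along each streamline. Along a streamline other than $x_c$, write a solution of $\dot\xi=(\xi\cdot\na)\ou$ as $\xi=\xi_\parallel\ou+\xi_\perp\ou^\perp/|\ou|^2$. Since $\ou$ is itself a solution and the flow preserves area, $\xi_\perp$ is constant. It follows that $|\dot\xi_\parallel|\lec|\xi_\perp|\,|\ou|^{-2}$. Hence $|\na\Phi_\tau|\lec1+|\tau|$ on $\overline D$. By Duhamel's formula and induction, every higher derivative of $\Phi_\tau$ also grows at most polynomially.

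\smallskip\emph{The $H^3$ estimate.} We can therefore define a norm equivalent to the $H^3$ norm on $C_c^\infty(D)$ by
\[
\|f\|_*^2:=\int_0^\infty\ee^{-2\nu t}\|f\circ\Phi_{-t}\|_{H^3}^2\dd t=\sum_{|\alpha|,|\beta|\le3}\int_Da_{\alpha\beta}\,\p^\alpha f\,\p^\beta f,
\]
where $a_{\alpha\beta}=a_{\beta\alpha}\in C^\infty(\overline D)$. Since $\|f\circ\Phi_{-t}\|_*\le\ee^{\nu t}\|f\|_*$ for $t\ge0$, we have $\langle-\ou\cdot\na f,f\rangle_*\le\nu\|f\|_*^2$. Next, the symmetry of $a_{\alpha\beta}$ and the skew-adjointness of $v_j$ give
\[
\langle v[f]\cdot\na\Theta,f\rangle_*=\frac12\sum_{j=1,2}\ \sum_{|\alpha|=|\beta|=3}\big\langle[a_{\alpha\beta}\p_j\Theta,v_j]\p^\alpha f,\p^\beta f\big\rangle_{L^2}+O(\|f\|_{H^2}\|f\|_{H^3}).
\]
By \eqref{comm} the sum is also $O(\|f\|_{H^2}\|f\|_{H^3})$. By interpolation, the whole expression is at most $\nu\|f\|_*^2+C\|f\|_2^2$ in absolute value. The integration by parts that proves \eqref{energy} also works with the coefficients $a_{\alpha\beta}$, and gives $|\langle\mathcal E,f\rangle_*|\lec\eta^{9/4}$. Using \eqref{L2},
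\[
\frac{\mathrm d}{\mathrm d\tau}\|f\|_*^2\le4\nu\|f\|_*^2+C\eta^2\ee^{2\nu\tau}.
\]
So $\|f\|_{H^3}\lec\eta\,\ee^{2\nu S}\le\eta^{4/5}$, which improves the assumed bound.

\smallskip\emph{The support.} Initially $\Theta+f$ is supported in a fixed compact subset of $D$. On it, $\oP$ stays away from its boundary value in each component. Along trajectories of $\ou+v[f]+e$ in $D$, the function $\oP$ changes by $O(\eta^{3/4}S)$, which tends to $0$ with $\eta$. This gives the set $D'$.
\end{proof}

\subsection{The perturbation}

Let $\theta\in\mathcal S_T$ be supported in $\{|x|\ge R_1\}$, and let $s,s_0,t_0,t_1$ be as in Theorem~\ref{T0}. The number $a:=(1/s_0-1/s)^{-1}$ is larger than $2$. So we can fix $\epsilon\in(0,1)$ with $a\ge2+9\epsilon$ and $a/s\ge1+5\epsilon$. For large $L$ we set
\begin{gather*}
\mu:=\ee^{-L},\qquad r:=\mu^\epsilon,\qquad\ell:=\mu r^2,\qquad\delta:=\mu^{a-2-8\epsilon}\le r,\qquad K:=\mu^{1+5\epsilon-a/s}\ge1,\\
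A:=L/t_1,\qquad S:=AT,\qquad\tau_0:=At_0\in(L,S].
\end{gather*}
From now on, constants do not depend on $L$. We use the variables
\[
\tau:=At,\qquad X:=r^{-2}(x-re_1)-V\tau e_1,
\]
and in these variables we divide scalars and velocities by $Ar^2$. Then \eqref{sqg} becomes transport by $v[\,\cdot\,]-Ve_1$, for $\tau\in[0,S]$. The new \emph{block} is $\phi_0+\phi_-+\phi_++\psi$, where
\begin{equation}\label{ansatz}
\phi_0=\Theta_0+f_0,\qquad\phi_\pm=\mu\,(\Theta_\pm+f_\pm)\Big(\frac{X-z_\pm e_1}\mu\Big),\qquad\psi=\delta\ell\,w\Big(\frac{X_1-z}{\ell m},\frac{mX_2}\ell\Big).
\end{equation}

To position $\psi$, let $\oY$ solve $\oY'=U(\oY)$ with $\oY(0)=x_*+1$. It is an increasing bijection from $\R$ to $(x_*,\infty)$. By Lemma~\ref{Lclusters} and \eqref{far}, the derivative of $\log U(\oY(\lambda))$ satisfies
\begin{equation}\label{Ylim}
U'(\oY(\lambda))\to0\quad\text{as }\lambda\to-\infty,\qquad U'(\oY(\lambda))\to1\quad\text{as }\lambda\to+\infty .
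\end{equation}
Also $U(Y)\sim Y$ for $Y\ge x_*+1$. Hence, uniformly for $|\lambda|\le2S$,
\begin{equation}\label{Ysize}
\log U(\oY(\lambda))=\max(\lambda,0)+o(L),\qquad\log(1+\oY(\lambda))=\max(\lambda,0)+o(L).
\end{equation}

For $j\in\{0,-,+\}$ let $D_j$ be the open set of the cluster $\Theta_j$. Let $n_j,\Pi_j,J_j$ be given by Lemma~\ref{Lstab} with $C_0=8T/(\epsilon t_1)$. We collect the unstable coordinates in the vector
\[
\mathbf p(\tau):=\big(r^{-1/2}\Pi_0f_0,\ r^{-1/8}\Pi_-f_-,\ r^{-1/8}\Pi_+f_+,\ r^{-1/4}(z_-+1)\big).
\]
Let $\mathcal B$ be the product of the closed unit balls of $\R^{n_0}$, $\R^{n_-}$, $\R^{n_+}$ and $\R$. A point $\mathbf p(0)\in\mathcal B$ determines $f_j(0)\in J_j(\R^{n_j})$ and $z_-(0)$. We complete the data by
\[
z_+(0):=1,\qquad z(0):=z_-(0)+\mu\oY(L-\tau_0),\qquad m(0):=1/r,
\]
and we take $w(\cdot,0)$ as in \eqref{weq}. The constant in Lemma~\ref{Lfil}, which determines $g$, is fixed in the proof of Lemma~\ref{Lapriori}.

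Let $\theta_L$ be the local smooth solution whose initial datum is the sum of $\theta(0)$, the block, and the three copies of the block obtained by rotating it about $x=0$ by multiples of $\pi/2$. It is symmetric. At positive times we define $\out$, $\phi_j$ and $\psi$ by transporting $\theta(0)$ and the pieces of the block with the flow of $v[\theta_L]$. Let $u_{\rm far}$ be the rescaled velocity induced by $\out$ and the three copies. Set
\[
u^0:=v[\phi_0]-Ve_1+u_{\rm far},\qquad u:=u^0+v[\phi_-+\phi_+],
\]
and define $z_\pm$, $z$ and $m$ by
\[
\dot z_\pm=u^0_1(z_\pm e_1),\qquad\dot z=u_1(ze_1),\qquad\dot m=m\,\p_1u_1(ze_1).
\]
Then \eqref{ansatz} defines $f_j$ and $w$ for as long as $\theta_L$ exists. The stream functions of $u^0$ and $u$ are odd in $X_2$. So on the $X_1$ axis these fields are horizontal and their gradients are diagonal.

\begin{lemma}[A priori estimates]\label{Lapriori}
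Let $L$ be large. Suppose that $\theta_L$ is smooth and $\mathbf p\in\mathcal B$ for $\tau\in[0,S']$, where $S'\le S$. Then the following hold on this interval, uniformly in $S'$ and $\mathbf p(0)$.
\begin{enumerate}
\item[(a)] $\|\out-\theta\|_{H^k}=o(1)$ for every $k$, and $\supp\out$ lies within distance $o(1)$ of $\supp\theta$.
\item[(b)] The block is supported in $\{|X|\le C\}$, and $\|f_j\|_{H^3}\le1$.
\item[(c)] $\log m=\epsilon L+(L-|\tau-\tau_0|)_++o(L)$, and $w$ satisfies \eqref{wbounds}.
\item[(d)] Whenever one of the four components of $\mathbf p$ has length $1$, this length has positive derivative.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d:=\mu+\min(|z-z_-|,|z-z_+|)$. The open conditions
\begin{equation}\label{boot}
\begin{gathered}
\supp\out\subset\{|x|>R_1/2\},\qquad\supp(\Theta_j+f_j)\subset D_j,\qquad\supp w\subset(-2,2)^2,\\
|z_+-1|<r^{1/4},\qquad|z|<2,\qquad m>1,\qquad\ell m<r^{1/2}d
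\end{gathered}
\end{equation}
hold at $\tau=0$. By continuity we may assume them, provided that we improve each one.

They imply that the block is supported in $\{|X|\le C\}$, where $|x|=r(1+o(1))$. The support of $\psi$ lies within distance $O(r^{1/2}d)$ of $ze_1$. Since $\overline{D_j}$ does not meet the axis, the supports of all $\phi_j$ lie at distance at least $cd$ from $ze_1$. Transport preserves $L^1$ norms, so $\|\phi_0\|_1\lec1$, $\|\phi_\pm\|_1\lec\mu^3$ and $\|\psi\|_1\lec\ell^3$. All interactions below are estimated by these facts and \eqref{far}.

\smallskip\emph{The outer solution.} In the original variables the four blocks have $L^1$ norm $O(Ar^6)$. So their velocity is $O(Ar^6)$ in $H^k(B_{R_1/4}^c)$ for every $k$. On the fixed interval $[0,T]$, \eqref{energy} and Gronwall's inequality give $\|\out-\theta\|_{H^k}\lec_kAr^6$. Comparing trajectories gives the rest of (a).

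The function $\Lambda^{-1}\out$ is symmetric, so it vanishes on both axes and both diagonals. It therefore vanishes to fourth order at $0$. Hence $|v[\out](x)|\lec|x|^3$ for small complex $x$, which after rescaling contributes $O(r)$ to $u_{\rm far}$. The three copies lie at distance $\sim1/r$ and contribute $O(r^2)$. Thus $u_{\rm far}$ is holomorphic and $O(r)$ on a complex ball of radius $c/r$.

\smallskip\emph{The background.} The function $f_0$ solves the equation of Lemma~\ref{Lstab} with $e=u_{\rm far}+v[\phi_-+\phi_++\psi]$, which is $O(r)$ in $H^3(D_0)$. Applying that lemma with $\eta=r^{1/2}$ gives $\|f_0\|_{H^3}\le r^{3/8}$. Hence $\zeta_\pm:=z_\pm\mp1$ satisfy
\[
\dot\zeta_\pm=U_0(z_\pm)+O(r^{3/8})=\mp\zeta_\pm+O(r^{3/8}).
\]
So $|\zeta_+|\lec r^{3/8}$, and $|\zeta_-|$ has positive derivative when it equals $r^{1/4}$.

In the variable $Y=(X-z_\pm e_1)/\mu$, the function $f_\pm$ solves the equation of Lemma~\ref{Lstab} with
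\[
e(Y)=\frac{u^0(z_\pm e_1+\mu Y)-u^0(z_\pm e_1)}\mu\pm(Y_1,-Y_2)+\frac1\mu\,v[\phi_\mp+\psi](z_\pm e_1+\mu Y).
\]
Since $\na u^0(z_\pm e_1)=\mp\operatorname{diag}(1,-1)+O(r^{1/4})$, we have $\|e\|_{H^3(D_\pm)}\lec r^{1/4}+\mu+(\ell/\mu)^3\lec r^{1/4}$. Lemma~\ref{Lstab} with $\eta=r^{1/8}$ gives $\|f_\pm\|_{H^3}\le r^{3/32}$. The three applications of that lemma also improve the conditions on $\supp(\Theta_j+f_j)$, and they complete the proof of (b) and (d).

\smallskip\emph{The trajectory.} Let $Y_-:=(z-z_-)/\mu$ and $Y_+:=(z_+-z)/\mu$. We say that $z$ is in \emph{zone} $\pm$ if $\oY(-2S)\le Y_\pm\le(\mu L)^{-1}$. In zone $\pm$ the bounds just proved, and the oddness of $U$, give
\[
\dot Y_\pm=\mp U(Y_\pm)+O\big(r^{3/32}+r^{1/4}Y_\pm+\mu Y_\pm^2\big),\qquad\dot m/m=\mp U'(Y_\pm)+o(1).
\]
The first error term is $o(1)\,U(Y_\pm)$. Indeed, if $Y_\pm\le x_*+1$, it is exponentially small in $L$, while $U(Y_\pm)\ge\ee^{-o(L)}$ by \eqref{Ysize}. Otherwise $U(Y_\pm)\sim Y_\pm$ and $\mu Y_\pm\le1/L$. Therefore $\lambda_\pm:=\oY^{-1}(Y_\pm)$ satisfies
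\[
\dot\lambda_\pm=\mp1+o(1)\qquad\text{in zone }\pm.
\]

The point $z$ starts in zone $-$ with $\lambda_-=L-\tau_0$. So $\lambda_-=L+\tau-\tau_0+o(L)$ until $z-z_-=1/L$. By \eqref{Ysize}, this happens at $\tau=\tau_0+o(L)$, unless our time interval ends earlier.

Between the two zones we have $1-|z|\ge1/(2L)$, $\dot z=U_0(z)+O(r^{3/8})\gtrsim1-|z|$ and $\dot z_\pm=O(r^{1/4})$. So $z$ crosses this region in time $O(\log L)$. Meanwhile $\dot m/m=O(1)$ and $1/L\le d\le2$.

After that $z$ is in zone $+$, with $\lambda_+=L-(\tau-\tau_0)+o(L)$. Since $\lambda_+$ decreases and stays above $-2S$, the point remains in that zone.

Integrating the equation for $m$, and using \eqref{Ylim} and \eqref{Ysize}, we obtain
\[
\log(rm)=(L-|\tau-\tau_0|)_++o(L),\qquad\log(d/\mu)=(L-|\tau-\tau_0|)_++o(L).
\]
This is the first claim of (c). It gives $m\ge r^{-1}\ee^{-o(L)}$ and $\ell m/d=r\,\ee^{o(L)}$. We have also seen that $z_-<z<z_+$. So the last three conditions in \eqref{boot} are improved.

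\smallskip\emph{The filament.} On the complex ball of radius $cd$ about $ze_1$, the field $u$ is holomorphic with $|\na u|\lec1+\mu^3/d^3\lec1$. Its stream function, which is odd in the second variable, therefore has the expansion
\[
\dot z\,Z_2+\frac{\dot m}mZ_1Z_2+\mathcal R(Z),\qquad|\mathcal R(Z)|\lec\frac{|Z_2||Z|^2}d,\qquad Z:=X-ze_1,\quad |Z|\le \frac{cd}2 .
\]
The change of variables in \eqref{ansatz} removes the first two terms. Since $\psi$ is transported by $u+v[\psi]$, the function $w$ solves \eqref{weq} with $h(y):=\ell^{-2}\mathcal R(\ell my_1,\ell y_2/m)$. For complex $y$ with $|y_1|,|y_2|<10$ we have $|h|\lec\ell m/d\le r^{1/2}$. Also $1\le m\le1/\ell$ and $|\dot m|\lec m$.

None of these bounds depends on the choice of $g$, because $0\le g\le1$. So the hypotheses of Lemma~\ref{Lfil} hold with $\eta=r^{1/3}$ and a constant $C_0$ independent of $L$ and $g$. We take the $g$ that belongs to this constant. The lemma gives \eqref{wbounds}, which improves the remaining condition in \eqref{boot}.
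\end{proof}

\begin{proof}[Proof of Theorem~\ref{T0}]
By Lemma~\ref{Lapriori}, for fixed $L$ the $H^3$ norm of $\theta_L$ stays bounded while $\mathbf p\in\mathcal B$ and $\tau\le S$. So the solution stays smooth during that time.

Suppose that for every $\mathbf p(0)\in\mathcal B$ the path $\mathbf p$ meets $\p\mathcal B$ at some first time $\tau_*\le S$. By (d), it lies outside $\mathcal B$ immediately after $\tau_*$. Continuous dependence on the data then shows that $\tau_*$ is a continuous function of $\mathbf p(0)$. It vanishes on $\p\mathcal B$. So $\mathbf p(0)\mapsto\mathbf p(\tau_*)$ is a retraction of $\mathcal B$ onto $\p\mathcal B$, which contradicts Brouwer's theorem. Hence for some $\mathbf p(0)$ we have $\theta_L\in\mathcal S_T$, and (a)--(c) hold on $[0,S]$.

We return to the original variables. By scaling, the $H^\beta$ norms of the pieces $\phi_j$ are $O(Ar^{2(2-\beta)})$ for $\beta\in[0,2]$. They tend to $0$ locally uniformly in $\beta<2$.

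Let $\psi_L$ be the sum of the four copies of $\psi$; these have disjoint supports. Set
\[
M:=A\delta(r^2\ell)^2=A\ee^{-aL},\qquad k:=\frac{mK}{r^2\ell}=\exp\Big(\frac{aL}{\sigma(t)}+o(L)\Big),
\]
where we used (c) and \eqref{tent}. By \eqref{wbounds}, $\|\na^j\psi_L\|_2\lec Mk^j$ for $0\le j\le3$, and $\|\na\psi_L\|_2\gtrsim Mk$. Since $\log\|\psi_L\|_{H^\beta}$ is convex in $\beta$, it follows that
\[
\|\psi_L(t)\|_{H^\beta}\sim Mk^\beta=\exp\Big(aL\Big(\frac\beta{\sigma(t)}-1\Big)+o(L)\Big),
\]
uniformly for $t\in[0,T]$ and $\beta\in[0,2]$. Together with (a), this proves (i). The blocks are supported where $|x|\sim r$ and have amplitude $O(Ar^2)$. Since $Ar^{1/2}\to0$, this and (a) prove (ii) and (iii).
\end{proof}

\section{Prescribed loss and recovery of regularity}\label{sec5}

We turn to Theorem~\ref{T1}. Since \eqref{sqg} is invariant under $\theta\mapsto c\,\theta(x,ct)$, we may assume that $T=1$.

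\subsection{Covering and uniqueness lemmas}

Let $E\subset\Omega$ satisfy the two conditions of the theorem. Write it as the union of compact sets $E_0\subset E_1\subset E_2\subset\dots$, where $E_0$ is the given one. For $t\in\R$ and $k\ge1$ let
\[
\sigma_k(t):=\max\big(\{s_*\}\cup\{\beta\colon(t,\beta)\in E_k\}\big).
\]
These functions are upper semicontinuous and nondecreasing in $k$. A point $(t,\beta)\in\Omega$ belongs to $E$ exactly when $\beta\le\sigma_k(t)$ for some $k$.

For a closed dyadic interval $I\subset[0,1]$, let $I^*$ be the concentric closed interval of length $3|I|$. Set
\[
a_k(I):=\max_{I^*}\sigma_k+|I|,\qquad R_{k,I}:=I^*\times(a_k(I)-|I|,\infty).
\]
The box $R_{k,I}$ does not meet $E_k$. By upper semicontinuity, for fixed $t$ and $k$,
\begin{equation}\label{usc}
a_k(I)\to\sigma_k(t)\qquad\text{as }|I|\to0\text{ with }t\in I^* .
\end{equation}

\begin{lemma}[Covering lemma]\label{Lcover}
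There are families $\mathcal F_k$, $k\ge1$, of dyadic intervals of length at most $2^{-k}$ such that:
\begin{enumerate}
\item[(i)] if $(t,\beta)\in\Omega\setminus E$, then for every $k$ there is $I\in\mathcal F_k$ with $t\in I$ and $a_k(I)\le\beta$;
\item[(ii)] each point of $E$ lies in $R_{k,I}$ for only finitely many pairs $(k,I)$ with $I\in\mathcal F_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$. If $|I|=2^{-n}$, define the \emph{successors} of $I$ to be the maximal dyadic intervals $J\subsetneq I$ with $a_n(J)\le a_k(I)$. Let $\mathcal F_k$ consist of the dyadic intervals of length $2^{-k}$, their successors, the successors of these, and so on.

(i) Start from some $I\in\mathcal F_k$ that contains $t$, and write $|I|=2^{-n}$. If $a_k(I)>\beta$, then $\sigma_n(t)<\beta<a_k(I)$. By \eqref{usc}, $t$ then lies in a successor of $I$, and we pass to it. The process must stop, since otherwise $a_k(I)\to\sigma_k(t)<\beta$.

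(ii) Let $\beta\le\sigma_j(t)$. If $(t,\beta)$ lies in a box with index $k$, then $\sigma_k(t)<\beta$, and so $k<j$. Fix such a $k$. It suffices to show that only finitely many successors $J\in\mathcal F_k$ satisfy $t\in J^*$.

Suppose that such a $J$ is a successor of $I$, with $|I|=2^{-n}$. Then $t\in I^*$ and $\sigma_n(t)<a_k(I)$. This is impossible for large $n$, because then $a_k(I)<\beta\le\sigma_n(t)$ by \eqref{usc}. So only finitely many $I$ occur. For each of them, \eqref{usc} shows that all sufficiently short dyadic $J'$ with $t\in(J')^*$ satisfy $a_n(J')\le a_k(I)$. If $J$ were very short, this would apply to its dyadic parent, contradicting maximality. So $|J|$ is bounded below.
\end{proof}

\begin{lemma}[Uniqueness lemma]\label{Luniq}
Let $\overline\theta$ be a smooth compactly supported solution and $\widetilde\theta$ an admissible weak solution. Then
\[
\|\widetilde\theta(t)-\overline\theta(t)\|_2\le\|\widetilde\theta(0)-\overline\theta(0)\|_2\exp\int_0^t\|\na\overline\theta\|_\infty .
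\]
\end{lemma}

\begin{proof}
Let $f:=\widetilde\theta-\overline\theta$. We use $\overline\theta$ as a test function for $\widetilde\theta$. Since $\int\overline\theta\,v[f]\cdot\na\overline\theta=0$, we get
\[
\int\widetilde\theta\,\overline\theta\,\Big|_0^t=\int_0^t\!\!\int\widetilde\theta\,v[f]\cdot\na\overline\theta=\int_0^t\!\!\int f\,v[f]\cdot\na\overline\theta .
\]
Now expand $\|f(t)\|_2^2$, and use the admissibility of $\widetilde\theta$ and the conservation of $\|\overline\theta\|_2$. This gives $\|f(t)\|_2^2\le\|f(0)\|_2^2+2\int_0^t\|\na\overline\theta\|_\infty\|f\|_2^2$. Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

\emph{Necessity.} Let $\theta$ be a weak solution. Then $\|\theta(t)\|_{H^\beta}$ is the supremum of $|\int(1+|\xi|^2)^{\beta/2}\,\widehat\theta(\xi,t)\zeta(\xi)\dd\xi|$ over suitably $L^2$-normalized $\zeta\in C_c^\infty$. Each of these quantities is continuous in $(t,\beta)$, so the norm is lower semicontinuous. Its sublevel sets are thus closed, and the set in \eqref{regset} is a countable union of compact sets. It is clearly downward closed in $\beta$.

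\smallskip\emph{Choice of the layers.} Conversely, let $E$ satisfy the two conditions. We will apply Theorem~\ref{T0} on the time interval $[-1,1]$, where any $t_0\in[0,1]$ and $t_1\le1/2$ are allowed.

Consider a pair $(k,I)$ with $I\in\mathcal F_k$ and $a_k(I)<s$. For $t_0\in I$, define $\sigma$ by \eqref{tent} with
\[
s_0:=a_k(I)-|I|/2\in(s_*,s),\qquad t_1:=|I| .
\]
The compact set $\{t\in I\colon\sigma(t)\le a_k(I)-|I|/4\}$ is a neighbourhood of $t_0$ in $I$. We keep finitely many values of $t_0$ for which these sets cover $I$.

We enumerate the functions obtained from all pairs as $\sigma^1,\sigma^2,\dots$. (If the list is finite or empty, the sequence $\theta^n$ below is taken to be eventually constant.) For the $n$-th function, let $I_n$ be the compact set of times just described, and let $\beta_n:=a_k(I)$ and $R_n:=R_{k,I}$. Then $\sigma^n<\beta_n<2$ on $I_n$. Define the compact set
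\[
G_n:=E_0\cup\overline{\big([0,1]\times[0,s-(s-s_*)/n]\big)\setminus R_n}.
\]
We have $\sigma^n=s$ outside the interior of $I^*$, and $\sigma^n>a_k(I)-|I|$ everywhere. So $G_n\subset\{(t,\beta)\colon\beta<\sigma^n(t)\}$. Every $G_n$ contains $[0,1]\times[0,s_*]$. By Lemma~\ref{Lcover}(ii), each point of $E$ lies in $G_n$ for all large $n$.

\smallskip\emph{The induction.} Let $\theta^0:=0$ and $\kappa_0:=\varepsilon$. Given $\theta^{n-1}$ and $\kappa_{n-1}$, we apply Theorem~\ref{T0} to $\theta^{n-1}$ and $\sigma^n$, with $L$ large. We obtain a smooth symmetric solution $\theta^n$, supported in a compact subset of $B_{\varepsilon/2}\setminus\{0\}$, such that
\begin{enumerate}
\item[(1)] $\|(\theta^n-\theta^{n-1})(t)\|_{H^\beta}\le2^{-n}\kappa_{n-1}$ for $(t,\beta)\in G_n$;
\item[(2)] $\|\theta^n(t)\|_{H^{\beta_n}}\ge n$ for $t\in I_n$;
\item[(3)] $|\theta^n-\theta^{n-1}|\le2^{-n}|x|^{3/2}$ and $\|\theta^n-\theta^{n-1}\|_{H^n(B_{1/n}^c)}\le2^{-n}$ for all $t$.
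\end{enumerate}
We then choose $\kappa_n\in(0,\kappa_{n-1}]$ so that
\begin{equation}\label{kappa}
\kappa_n\sup_{t\in[0,1]}\Big(\|\theta^n(t)\|_{H^4}+\ee^{\|\na\theta^n(t)\|_\infty}\Big)\le\frac1n .
\end{equation}

\smallskip\emph{The limit.} By (1), $\theta^n$ converges in $C([0,1];L^2)$ to some $\theta$, and
\begin{equation}\label{close}
\|\theta(t)-\theta^n(t)\|_2\le\kappa_n\qquad\text{for }t\in[0,1].
\end{equation}
So $\theta$ is a symmetric weak solution, supported in $B_\varepsilon$, with constant $L^2$ norm.

By (3) and \eqref{far}, all space derivatives of $\theta^n$ and $v[\theta^n]$ converge locally uniformly in $(\R^2\setminus\{0\})\times[0,1]$. There $\theta$ is smooth in $x$, is $C^1$ in $(x,t)$, and satisfies \eqref{sqg}. Moreover $|\theta|\le|x|^{3/2}$. So $\theta$ is differentiable at each point $(0,t)$, with zero differential, and the integral defining $v[\theta](0,t)$ converges absolutely. Hence \eqref{sqg} holds at these points too. This proves (a). Summing (1) gives (b).

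\smallskip\emph{The regularity.} If $(t,\beta)\in E$, then (1) applies for all large $n$, and so $\theta(t)\in H^\beta$.

If $(t,\beta)\in\Omega\setminus E$, then Lemma~\ref{Lcover}(i) gives infinitely many $n$ with $t\in I_n$ and $\beta_n\le\beta$. Suppose that $\theta(t)\in H^\beta$. For these $n$, \eqref{close} and \eqref{kappa} give
\[
\|\theta(t)\|_{H^\beta}\|\theta^n(t)\|_{H^{\beta_n}}\ge\langle\theta(t),\theta^n(t)\rangle_{H^{\beta_n}}\ge\|\theta^n(t)\|_{H^{\beta_n}}^2-\kappa_n\|\theta^n(t)\|_{H^4}\ge\|\theta^n(t)\|_{H^{\beta_n}}^2-1 .
\]
By (2), $\|\theta(t)\|_{H^\beta}\ge n-1$ for infinitely many $n$, a contradiction. This proves \eqref{regset}.

\smallskip\emph{Uniqueness.} Let $\widetilde\theta$ be an admissible weak solution on $[0,T']$, $T'\le1$, with $\widetilde\theta(0)=\theta(0)$. Lemma~\ref{Luniq}, \eqref{close} and \eqref{kappa} give $\|\widetilde\theta(t)-\theta^n(t)\|_2\le1/n$ on $[0,T']$. Letting $n\to\infty$, we obtain $\widetilde\theta=\theta$. This proves (c).\qed

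\end{document}
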